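\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Products of open 3-manifolds with $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the product of an arbitrary orientable open $3$-manifold with the
line is determined, up to diffeomorphism, by its fundamental group, its compact
incompressible submanifolds, and the rank of its spherical homology. Under
restrictions on cyclic splittings, but with no assumption of finite generation,
we classify these products and prove that homeomorphic ones are diffeomorphic.
\end{abstract}
\maketitle

\section{Introduction}

How much of an open manifold $M$ can be recovered from $M\times\R$? For a
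contractible $3$-manifold, nothing: by McMillan \cite{Mc} and the Poincar\'e
Conjecture, the product is $\R^4$. In dimensions $\geq5$, Guilbault \cite{Gu}
showed that $M\times\R$ can be given a boundary whenever $M$ has finite homotopy
type. Neither result addresses manifolds of infinite type. In dimension $3$ these
can be very complicated; they need not even have prime decompositions \cite{Sc2},
\cite{Mai}.

There is a second reason to look at dimension $3$. The smooth $4$-manifolds
$M^3\times\R$ are those underlying globally hyperbolic spacetimes, and Chernov
and Nemirovski \cite{CN} raised the question whether two of them can be
homeomorphic without being diffeomorphic. They excluded this for contractible $M$
and, using \cite{Tu}, for closed orientable $M$, leaving the other noncompact
cases open.

Call a group \emph{indecomposable} if it is finitely generated, nontrivial, not
infinite cyclic, and not a nontrivial free product. Call $G$ \emph{rigid} if each
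indecomposable subgroup lies in an indecomposable subgroup that does not split
over $\Z$. Call $G$ \emph{almost rigid} if each lies in one that either does not
split over $\Z$ or is maximal among indecomposable subgroups. Locally free groups
are rigid. So are the groups of infinite connected sums of closed $3$-manifolds,
and increasing unions of the groups of compact acylindrical $3$-manifolds. Every
free product of finitely generated groups is almost rigid.

In the following statements $M$ and $N$ are connected orientable open
$3$-manifolds, and $\varphi:\pi_1(M)\to\pi_1(N)$ is an isomorphism.

\begin{theorem}\label{smooth}
If $\pi_1(M)$ is almost rigid and $\varphi$ is induced by a homeomorphism
$M\times\R\to N\times\R$, then $\varphi$ is induced by a diffeomorphism.
\end{theorem}

For rigid groups there is a complete set of invariants. Let
$s(M)\in\{0,1,\dots,\infty\}$ be the rank of the image of $\pi_2(M)\to H_2(M)$. A
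nontrivial element $g\in\pi_1(M)$ of finite order is conjugate into the group of
a connected summand $S^3/\Gamma$ of $M$; let $\tau_M(g)$ be its trace in $SO(4)$.

\begin{theorem}\label{classification}
If $\pi_1(M)$ is rigid, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is induced by a diffeomorphism $M\times\R\to N\times\R$;
\item $\varphi$ is induced by a homeomorphism $M\times\R\to N\times\R$;
\item $s(M)=s(N)$ and $\tau_N\circ\varphi=\tau_M$.
\end{enumerate}
\end{theorem}

Behind these is a result with no hypothesis on the group. A \emph{block} in $M$
is a compact connected codimension $0$ submanifold $A$, with $\pi_1(A)$
nontrivial and injecting into $\pi_1(M)$, such that either $A$ is irreducible
with incompressible boundary, or $A$ is a closed irreducible manifold minus an
open ball. Call $\varphi$ \emph{geometric} if each block in $M$ has an embedding
in $N$ inducing $\varphi$ up to conjugacy, and likewise for blocks in $N$ and
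$\varphi^{-1}$. The embeddings need not be compatible with one another or with
orientations.

\begin{theorem}\label{geometric}
If $\varphi$ is geometric and $s(M)=s(N)$, then $\varphi$ is induced by a
diffeomorphism $M\times\R\to N\times\R$.
\end{theorem}

McMillan's theorem is the case $\pi_1=1$, $s=0$, and our proofs start from his
method. Compressing surfaces, much as in the end reductions of Brin and Thickstun
\cite{BT}, shows that $M$ consists of incompressible pieces together with
$1$-handles. In $M\times\R$ the $1$-handles cannot knot, but they can still link
the pieces. That linking is recorded by the fundamental group at infinity, which
we compute by doubling, as in \cite{Gu}. The main step is to show that nothing
else has to be recorded.

Theorem \ref{smooth} does not answer the question of \cite{CN} in every case. What
remains is described in Section \ref{closing}.

\section{Definitions and Background}

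We work in the smooth category, rounding corners as needed. All $3$-manifolds are
orientable, and we use the Geometrization Theorem freely; see \cite{AFW}.
Submanifolds have codimension $0$, isotopies of a manifold have compact support,
and $I=[-1,1]$.

\subsection{Handle extensions, bases, and ladders}

Let $V$ be a manifold without boundary. A \emph{handle extension} of a compact
submanifold $A\subseteq V$ is a submanifold of $V$ obtained from $A$ by attaching
finitely many $0$- and $1$-handles. An open set $U\subseteq V$ is a \emph{base}
for $V$ if, for all compacta $K\subseteq U$ and $L\subseteq V$, some isotopy of
$V$ fixed on $K$ moves $L$ into the interior of a handle extension of a compact
submanifold $A$ with $K\subseteq A\subseteq U$.

\begin{lemma}\label{bases}
Let $U$ be a base for $V$.
\begin{enumerate}
\item[a)] In the definition, $A$ may be replaced by any compact submanifold
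$A^+\subseteq U$ containing $A$ in its interior.
\item[b)] A base for $U$ is a base for $V$, and $U\times\R$ is a base for
$V\times\R$.
\item[c)] $H_k(V,U)=0$ for $k\geq2$, with any coefficients.
\end{enumerate}
Moreover, in a $3$-manifold, the complement of a locally finite family of
disjoint properly embedded planes is a base.
\end{lemma}

\begin{proof}
For a), make the cores of the handles transverse to $\partial A^+$ and make the
handles thin away from $A$. This argument applies to any compact
$A^+\subseteq V$ with $A\subseteq\Int A^+$. For the first part of b), move $L$
into a handle extension of $A\subseteq U$, move $A$ into a handle extension $A^+$
of a submanifold of the smaller base, and apply the same argument. For the second
part, multiply by a long interval and damp out the isotopy. Part c) holds because
a handle extension of $A$ deformation retracts to the union of $A$ and a graph.
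Finally, a compactum meets a product neighborhood of a plane within a set
$D^2\times I$, which serves as a $1$-handle.
\end{proof}

The next device is familiar from Mazur's work on stable equivalence \cite{Maz}.

\begin{lemma}\label{ladder}
Let $\{W_n\}$ and $\{W_n'\}$ be exhaustions of $V$ and $V'$ by compact
submanifolds. Let $u_n:W_n\to\Int W_n'$ and $v_n:W_n'\to\Int W_{n+1}$ be
embeddings such that $v_nu_n$ and $u_{n+1}v_n$ are isotopic to inclusions. Then
there is a diffeomorphism $V\to V'$ whose restriction to each $W_n$ is isotopic
to $u_n$. If the given isotopies fix a basepoint, so do the resulting ones.
\end{lemma}

\begin{proof}
Use isotopy extension to correct $v_1,u_2,v_2,\dots$ in turn, so that the
compositions become inclusions. Then take the union of the $u_n$.
\end{proof}

\subsection{Results from 3-manifold topology}

We will use the following facts.

\begin{enumerate}
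\item[(I)] If $A$ is compact and irreducible and a boundary component
$F\neq S^2$ induces an isomorphism $\pi_1(F)\to\pi_1(A)$, then $A\cong F\times I$.
If $A$ is compact and irreducible and $\pi_1(A)$ is an infinite closed surface
group, then $A$ is an $I$-bundle \cite[Ch.~10]{He}. In particular, if one
irreducible block lies in the interior of another with the same fundamental
group, their difference is a collar.
\item[(II)] Every isomorphism between the groups of closed aspherical
$3$-manifolds is induced by a diffeomorphism \cite[\S2.1]{AFW}.
\item[(III)] The same holds for compact irreducible manifolds with nonempty
incompressible boundary and no essential annuli. This is a case of Johannson's
theorem \cite[Th.~24.2]{Jo}, combined with \cite[Th.~6.1]{Wd}. An essential
annulus splits the group over $\Z$.
\item[(IV)] A $3$-manifold with finitely generated fundamental group has a compact
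core, so the group is finitely presented \cite{Sc1}. If the manifold is open and
irreducible and the group is indecomposable, the core may be chosen to be a block.
\end{enumerate}

\begin{lemma}\label{blocks}
Let $A$ and $B$ be blocks in an irreducible open $3$-manifold $X$.
\begin{enumerate}
\item[a)] If $\pi_1(A)$ is conjugate into $\pi_1(B)$, then $A$ can be isotoped
into $\Int B$.
\item[b)] If $A$ is not an $I$-bundle, then $\pi_1(A)$ is its own normalizer in
$\pi_1(X)$, and every embedding $A\to X$ homotopic to the inclusion is isotopic
to it.
\end{enumerate}
\end{lemma}

\begin{proof}
In the universal cover choose lifts $\widetilde A$ and $\widetilde B$ such that
the stabilizer of $\widetilde A$ preserves $\widetilde B$. Isotope $A$ to minimize
the number of curves in $\partial A\cap\partial B$; these are then essential in
both surfaces. Suppose there are any. Among the components of
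$\partial A-\partial B$ adjacent to them, take one whose lift to
$\partial\widetilde A$ is farthest from $\widetilde B$ in the tree dual to
$\partial B$. It is homotopic rel boundary into $\partial B$, so
\cite[Prop.~5.4]{Wd} provides a product region across which curves can be
removed. Hence $\partial A\cap\partial B=\varnothing$.

Cut $X$ along $\partial A\cup\partial B$. If a piece of $A$ lifts into
$\widetilde A-\Int\widetilde B$, then its group is carried by the boundary surface
facing $\widetilde B$, so the piece is a product by (I). If some piece of $A$
lifts into $\widetilde A\cap\widetilde B$, these products form collars, and $A$
shrinks into $B$. Otherwise $A\cong F\times I$. Each piece crossed on the way from
$\widetilde A$ to $\widetilde B$ then has a compact cover with group $\pi_1(F)$,
and so is an $I$-bundle. Thus $F$ is parallel to a component of $\partial B$. This
proves a).

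For b), let $H=\pi_1(A)$. If $gHg^{-1}\leq H$ with $g\notin H$, then $gHg^{-1}$
fixes two vertices of the tree dual to $\partial A$. It therefore lies in a closed
surface group, and $A$ is an $I$-bundle by (I). So $gHg^{-1}\leq H$ implies
$g\in H$. Given an embedding homotopic to the inclusion, move its image into
$\Int A$ by a). It then induces an inner automorphism of $H$, so by (I) we may take
it to be a diffeomorphism of $A$ homotopic to the identity. Now apply
\cite[Th.~7.1]{Wd}.
\end{proof}

\section{Proofs of the theorems}

Write $G=\pi_1(M)$. Objects associated with $N$ are marked with a prime.

\subsection{Prime pieces}

A \emph{prime piece} in $M$ is a connected open subset $E_a$ whose fundamental
group $G_a$ is nontrivial and injects into $G$, and which is of one of two types.
A piece of \emph{closed type} is a closed irreducible manifold $\widehat E_a$ minus
a point. A piece of \emph{open type} is irreducible and is exhausted by blocks; in
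this case put $\widehat E_a=E_a$. For a block $A$, let $\widehat A$ be the result
of capping its boundary sphere, if there is one.

\begin{proposition}\label{pieces}
$M$ has a base $E$ whose components are prime pieces and $s(M)$ copies of
$S^2\times\R$ (or, if there are none of either, a single copy of $\R^3$).
Furthermore:
\begin{enumerate}
\item[a)] $G_a\cap gG_bg^{-1}=1$ unless $a=b$ and $g\in G_a$;
\item[b)] each indecomposable subgroup of $G$ is conjugate into some $G_a$;
\item[c)] for each block $A\subseteq M$, some embedding
$\widehat A\to\widehat E_a$ induces $\pi_1(A)\to G$ up to conjugacy.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Compression.} Exhaust $M$ by compacta $L_i$. We construct compact
submanifolds $\varnothing=C_0\subseteq C_1\subseteq\cdots$ whose boundary
components are $\pi_1$-injective in $M$, spheres being allowed. Given $C_i$, choose
$C$ containing $C_i\cup L_i$ in its interior. If some component of $\partial C$ is
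not $\pi_1$-injective, the Loop Theorem gives a compressing disk for $\partial C$.
Its circles of intersection with $\partial C_i$ bound disks in $\partial C_i$, so
it can be chosen to miss $C_i$. Compress $C$ along it. An outward compression
enlarges $C$, and after an inward compression the old $C$ is a handle extension of
the new one. In either case, $L_i$ can still be moved into a handle extension of
$C$ by an isotopy fixed on $C_i$. The sum of the squares of the boundary genera
decreases, so the process ends, with $C_{i+1}$. Then $E^0=\bigcup C_i$ is a base
for $M$.

\emph{Step 2: Spheres.} Take the spheres in the $\partial C_i$, together with a
Kneser system of spheres in each $C_{i+1}-\Int C_i$. This family is locally finite
in $E^0$. It cuts $E^0$ into $\pi_1$-injective regions $Q$ which become irreducible
manifolds $\widehat Q$ when capped. Each $\widehat Q$ is either closed or exhausted
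by blocks.

In the dual graph, the vertices with $\widehat Q$ closed have finite valence.
Choose a maximal family of disjoint rays through such vertices. The remaining
closed vertices span a subgraph with finite components. Since $E^0$ has no compact
component, each of these is adjacent to a ray or to a nonclosed vertex. Choose one
such connecting edge for each, along with a maximal tree in each. With the rays,
these edges form a forest.

Let $\mathcal P$ consist of a product neighborhood of each sphere not in the
forest, and a summand $\widehat Q-\Int B^3$ inside each $Q$ for which $\widehat Q$
is closed and not $S^3$. Remove the interiors of these from $E^0$ to obtain $X$,
and cap the boundary spheres to obtain $\widehat X$. Each finite tree in the
construction contributes a ball. So the components of $\widehat X$ are the
nonclosed $\widehat Q$ and one copy of $\R^3$ for each ray.

These are all noncompact, so $X$ contains a locally finite family of disjoint
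proper rays, one starting on each boundary sphere. A regular neighborhood in $X$ of
a sphere and its ray has a plane as frontier. Cutting $E^0$ along these planes
leaves a copy of $\Int P$ for each $P\in\mathcal P$, together with a copy of
$\widehat X$. The empty set is a base for $\R^3$, so copies of $\R^3$ may be
discarded. By Lemma \ref{bases}, what remains is a base $E$ for $M$.

\emph{Step 3: Properties.} Every compactum moves into a handle extension $B$ of
some $C\subseteq E$, and we may assume that $C$ meets each component of $E$ in a
connected or empty set. Since $\pi_2(B)$ is generated as a module by the $\pi_2$ of
the components of $C$, the isomorphism $H_2(E)\to H_2(M)$ identifies the subgroups
generated by spherical classes. Prime pieces have no nonzero spherical classes.
Hence there are $s(M)$ copies of $S^2\times\R$.

For connected $B$, the group $\pi_1(B)$ is the free product of a free group and the
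groups of the components of $C$. Any finite set of relations in $G$ holds in some
$\pi_1(B)$. This gives a). It also gives b), by (IV) and the Kurosh Subgroup
Theorem.

For c), move $A$ into $\Int B$, transverse to the cocores of the $1$-handles. Each
circle of intersection bounds a disk in $\partial A$. Compressing along an
innermost disk in a cocore either adds a puncture to $A$ or splits off a punctured
ball, which we discard. Eventually a copy of $\widehat A$ with finitely many
punctures misses the cocores, and so lies in some $E_a$. Its boundary spheres bound
balls in the irreducible manifold $\widehat E_a$. These balls lie on the outside,
since $\pi_1(A)$ is nontrivial and injects.
\end{proof}

Each $G_a$ is an increasing union of indecomposable groups. By a) and b), any
isomorphism $\varphi$ therefore matches the prime pieces of $M$ with those of $N$.
We give matching pieces the same index and choose paths to the basepoints so that
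$\varphi(G_a)=G_a'$. Types are preserved, since a piece has closed type exactly
when its group is finite or has $H_3\neq0$.

\begin{lemma}\label{openpieces}
Let $E_a$ be of open type. Suppose that $\varphi$ is geometric, or that each
indecomposable subgroup of $G_a$ lies in one that does not split over $\Z$. Then
$\varphi|G_a$ is induced by a diffeomorphism $E_a\to E_a'$.
\end{lemma}

\begin{proof}
We first show that each block $A\subseteq E_a$ embeds in $E_a'$, inducing $\varphi$
up to conjugacy in $G_a'$. If $\varphi$ is geometric, this follows from a) and c)
of Proposition \ref{pieces}. In the other case, choose a block $B\subseteq E_a'$
with $\varphi(\pi_1A)\leq\pi_1(B)$, and an indecomposable $H\geq\pi_1(B)$ that does
not split over $\Z$. Necessarily $H\leq G_a'$. By (III) and (IV), the corresponding
covers of $E_a$ and $E_a'$ have cores related by a diffeomorphism inducing
$\varphi$. Use Lemma \ref{blocks}a) to move the lift of $A$ into the first core,
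transfer it to the second, and move it into the lift of $B$. Then project. The same
arguments apply to $\varphi^{-1}$.

If $G_a$ is finitely generated, take $A$ with $\pi_1(A)=G_a$. By (I), both pieces
are obtained from $A$ by adding an open collar, and we are done.

Otherwise, large blocks are not $I$-bundles. Lemmas \ref{blocks}b) and \ref{ladder}
give a diffeomorphism $f$, and an exhaustion of $E_a$ by blocks $B_j$, such that
$\varphi^{-1}f_*$ is a conjugation on each $H_j=\pi_1(B_j)$. The possible
conjugating elements form nested cosets of the centralizers of the $H_j$, which are
their centers by Lemma \ref{blocks}b). If these centers are all nontrivial, then
each $B_j$ is Seifert fibered, with center generated by a regular fiber
\cite[Ch.~12]{He}, and $B_j$ is isotopic to a vertical submanifold of $B_{j+1}$. So
in every case the centers are eventually constant, and one conjugating element
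works for all $j$.
\end{proof}

\subsection{Main Step: Extending over the 1-handles}

Let $V=M\times\R$ and $U=E\times\R$. From now on $a$ indexes all components of $E$,
each with a basepoint $x_a$ joined by a path $\gamma_a$ to the basepoint of $M$.
Exhaust $E$ by compact submanifolds $\varnothing=A_0\subseteq A_1\subseteq\cdots$,
each in the interior of the next, with $A_i\cap E_a$ connected or empty. Put
\[
R_i=A_i\times[-i,i],\qquad X_i=V-\Int R_i .
\]
Collapsing each component of each set $X_i\cap(\{x\}\times\R)$ to a point gives a
homotopy equivalence
\[
X_i\simeq M\cup_{\partial A_i}A_i ,
\]
where the upper of the two copies of $A_i$ is regarded as the one belonging to $M$.
Let $\Lambda_i$ be the fundamental group of this space, and let $D_{a,i}$ be that
of the part lying over $E_a$. Thus $D_{a,i}=\pi_1(X_i\cap(E_a\times\R))$, based at
the upward ray over $x_a$. The folding map $D_{a,i}\to G_a$ has a section
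$\sigma_a$, given by the upper copy. By the Seifert--van Kampen Theorem,
\begin{equation}\tag{$*$}
\Lambda_i\text{ is the amalgam of }G\text{ with the groups }D_{a,i}
\text{ along the }\sigma_a:G_a\to D_{a,i}.
\end{equation}
Here $\Lambda_0=G$, and for each $i$ we have $D_{a,i}=G_a$ for all but finitely
many $a$. Inclusions induce bonding maps $\Lambda_{i+1}\to\Lambda_i$ respecting
($*$).

\begin{proposition}\label{main}
Let $F:U\to U'$ be a diffeomorphism carrying each $R_i$ to $R_i'$ and, near
infinity, the upward ray over $x_a$ to that over $x_a'$. Suppose there are
isomorphisms $\Psi_i:\Lambda_i\to\Lambda_i'$ and elements $u_{a,i}\in\Lambda_i'$,
all compatible with the bonding maps, such that
\[
\Psi_i(d)=u_{a,i}F_*(d)u_{a,i}^{-1}\qquad(d\in D_{a,i}).
\]
Then $\Psi_0$ is induced by a diffeomorphism $V\to V'$.
\end{proposition}

\begin{proof}
Orient $V$ and $V'$. If $F$ reverses orientation over $E_a$, follow it there by
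reflection in $\R$, use the downward ray over $x_a'$, and regard the \emph{lower}
copy of each $A_i'\cap E_a'$ as the one belonging to $N$. None of the algebraic
data changes. So we may assume that $F$ preserves orientation.

Both manifolds are parallelizable, and $H^1(V;\Z/2)\to H^1(U;\Z/2)$ is onto by
Lemma \ref{bases}. We may therefore choose spin structures on $V$ and $V'$ that
correspond under $F$. Fix a lift $\widetilde F$ of $dF$ to the associated double
covers of the frame bundles.

A path in $X_i$ with ends in $U$ is homotopic to a product of paths in $U\cap X_i$,
paths $\gamma_a^{\pm1}$, and loops in $\Lambda_i$. Apply $F$ to the first kind, send
$\gamma_a$ to $u_{a,i}\gamma_a'$, and apply $\Psi_i$ to the loops. The hypothesis
says that this gives a well-defined isomorphism $\Phi_i$ from the groupoid of
homotopy classes of such paths to the corresponding groupoid for $X_i'$. The
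$\Phi_i$ commute with inclusions.

Let $W\supseteq R_i$ be a compact submanifold of $V$. Call an orientation
preserving embedding $e:W\to V'$ \emph{$i$-admissible} if
\begin{enumerate}
\item[i)] $e=F$ on $R_i$;
\item[ii)] $de$ has a lift that agrees with $\widetilde F$ over $R_i$; and
\item[iii)] $[e\gamma]=\Phi_i[\gamma]$ for each path $\gamma$ in $W\cap X_i$ with
ends on $\partial R_i$.
\end{enumerate}
We use the same term for embeddings from $V'$ to $V$, with the inverse data, and
from either manifold to itself, with the identity data. Compositions of
$i$-admissible embeddings are $i$-admissible, and isotopies fixed on $R_i$ preserve
the condition. Also, $k$-admissible implies $i$-admissible for $i\leq k$: break a
path into subpaths lying in $R_k$ and subpaths lying in $X_k$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $B$ be a handle extension of $R_i$, each
component of which meets $R_i$. Then $B$ has an $i$-admissible embedding, and it is
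unique up to isotopy fixed on $R_i$.}
\smallskip

After cancelling and sliding handles, $B$ consists of $R_i$ and disjoint
$1$-handles. Condition iii) prescribes exactly the homotopy classes in $X_i'$ of the
images of their cores. In a $4$-manifold, finitely many such classes are represented
by disjoint embedded arcs, uniquely up to isotopy rel endpoints. Each arc has two
normal framings extending the given ones at its ends. Since
$\pi_1SO(3)\to\pi_1SO(4)$ is an isomorphism, exactly one of them satisfies ii). This
proves the Claim.

By Lemma \ref{bases}, after passing to a subsequence of the $R_i$, we can exhaust
$V$ by compact connected submanifolds $W_i\supseteq R_i\neq\varnothing$ ($i\geq1$)
with the following property. There is an isotopy, fixed on $R_i$ and supported in
$W_{i+1}$, that moves $W_i$ into a handle extension $B_{i+1}\subseteq W_{i+1}$ of
$R_{i+1}$ as in the Claim. Arrange the same for $V'$, with the same subsequence. The
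Claim, applied to $B_{i+1}$, now has two consequences:
\begin{itemize}
\item there are $i$-admissible embeddings $e_i:W_i\to V'$ and $e_i':W_i'\to V$;
\item any two $(i+1)$-admissible embeddings of $W_{i+1}$ have restrictions to $W_i$
that are isotopic rel $R_i$, and likewise for $W_{i+1}'$.
\end{itemize}
For $k$ large, $e_k'e_i$ is defined and $i$-admissible, as is the inclusion of $W_i$
in $V$. So $e_k'e_i|W_{i-1}$ is isotopic to the inclusion rel $R_{i-1}$. The same
holds with $V$ and $V'$ interchanged. For a rapidly increasing sequence
$i_1,i_2,\dots$, the embeddings
\[
e_{i_1}|W_{i_1-1},\quad e_{i_2}'|W_{i_2-1}',\quad e_{i_3}|W_{i_3-1},\ \dots
\]
therefore satisfy Lemma \ref{ladder}, with a basepoint in $R_1$. They induce
$\Phi_0^{\pm1}$ on fundamental groups, so the resulting diffeomorphism induces
$\Psi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometric}]
Proposition \ref{pieces} and Lemma \ref{openpieces} give diffeomorphisms between the
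prime pieces inducing $\varphi$. Since $s(M)=s(N)$, they extend to a diffeomorphism
$f:E\to E'$. We may assume that $f$ preserves basepoints and that $f_*=\varphi$ on
each $G_a$. Put $A_i'=f(A_i)$ and $F=f\times\mathrm{id}$. Then
$F_*\sigma_a=\sigma_a'\varphi$, so ($*$) provides the $\Psi_i$ required by
Proposition \ref{main}, with $u_{a,i}=1$.
\end{proof}

\subsection{Elements of finite order}

The next lemma holds for any choices of bases and of spherical structures on the
$\widehat E_a$. In particular, it shows that $\tau_M$ is well defined.

\begin{lemma}\label{trace}
If $\varphi$ is induced by a homeomorphism $h:V\to V'$, then
$\tau_N\circ\varphi=\tau_M$.
\end{lemma}

\begin{proof}
Let $C\leq G$ be a nontrivial finite cyclic group, identified with $\varphi(C)$. For
a closed oriented $3$-manifold $Y$ and a homomorphism $\chi:\pi_1(Y)\to C$, let
$\rho(Y,\chi)$ be the Atiyah--Singer invariant, a function on $C-\{1\}$. It is
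additive under connected sum, and it vanishes if $\chi$ is trivial or
$Y=S^1\times S^2$. If $(Y,\chi)$ bounds a compact topological $4$-manifold, $\rho$ is
the equivariant signature of the induced cover \cite[\S14B]{Wa}. Two free orthogonal
actions of $C$ on $S^3$ whose $\rho$-invariants agree up to an overall sign are
equivalent representations; this is established in the proof of
\cite[Th.~7.27]{AB}.

Pass to the covers corresponding to $C$. They contain, as blocks, punctured lens
spaces $L$ and $L'$ given by the two representations of $C$ in question. By
Proposition \ref{pieces}c) and Theorem \ref{geometric}, we may assume $M=L-Z$ and
$N=L'-Z'$, where $Z$ and $Z'$ are finite sets or convergent sequences with their
limits. Let $W_0=(L-\Int B^3)\times I$, where $Z\subseteq\Int B^3$. Then $V$ is
exhausted by manifolds $W\cong W_0\,\natural\,k(S^2\times D^2)$, with
\[
\partial W=L\,\#\,{-L}\,\#\,k(S^1\times S^2),\qquad
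\pi_1(V-\Int W)=\pi_1(\partial W)=C^+*C^-*F_k .
\]
The same is true of $V'$. Identify $V$ with $V'$ by $h$, and choose such
submanifolds with $W_0\subseteq\Int W'$ and $W'\subseteq\Int W$.

Under the inclusions $V-W\subseteq V-W'\subseteq V-W_0$, each finite free factor
maps to a conjugate of a finite free factor, compatibly with the identifications
with $C$. The composite keeps the two factors nonconjugate. Hence so does the second
inclusion. Let $\chi:\pi_1(V-\Int W_0)=C^+*C^-\to C$ be the identity on $C^+$ and
trivial on $C^-$. It follows that $\rho(\partial W_0,\chi)=\pm\rho(L)$ and
$\rho(\partial W',\chi)=\pm\rho(L')$.

The $\chi$-cover of $W-\Int W_0$ is a boundary connected sum of a product $Y\times I$
with copies of $S^2\times D^2$. Its intersection form vanishes, and hence so does
that of the cover of the submanifold $W'-\Int W_0$. Thus $\rho(L)=\pm\rho(L')$, and
the two representations have the same traces.
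\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Clearly (1) implies (2). Since $s$ is a homotopy invariant, Lemma \ref{trace} shows
that (2) implies (3). Assume (3). Then $\varphi|G_a$ is induced by a diffeomorphism
$E_a\to E_a'$ for every prime piece. For finite $G_a$ this holds because real
representations with the same character are orthogonally equivalent. For the other
pieces of closed type it is (II), and for pieces of open type it is Lemma
\ref{openpieces}. Conclude as in the proof of Theorem \ref{geometric}.
\end{proof}

\subsection{Pieces with essential annuli}

Under the hypotheses of Theorem \ref{smooth}, matching prime pieces need not be
homeomorphic. We will instead compare their products with $\R$. Write
$DA=\partial(A\times I)$ for the double of $A$, and call the kernel of
$\pi_1(DA)\to\pi_1(A)$ the \emph{folding kernel}.

\begin{proposition}\label{extension}
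Let $A$ and $A'$ be irreducible blocks. Every diffeomorphism $g:DA\to DA'$ that
carries folding kernel onto folding kernel extends to a diffeomorphism
$A\times I\to A'\times I$.
\end{proposition}

\begin{proof}
We may change $g$ by isotopy at any time. Choose the JSJ tori of $DA$ to be invariant
under the reflection, replacing any that lies in $\partial A$ by two parallel copies.
They meet $A$ in annuli and tori, which cut $A$ into pieces $Z$. Let $Z^\pm$ be the
two copies of $Z$ in $DA$, and put $dZ=Z^+\cup Z^-$. Each piece is of one of the
following kinds (see \cite[\S3]{Bo}, \cite{MS}):
\begin{enumerate}
\item $Z$ misses $\partial A$;
\item $dZ$ is connected and hyperbolic, with $Z\cap\partial A$ totally geodesic;
\item $Z$ is an $I$-bundle meeting $\partial A$ in its $\partial I$-bundle, or a
collar on a boundary torus;
\item $Z$ is Seifert fibered with $Z\cap\partial A$ nonempty and vertical, and is not
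of kind (3).
\end{enumerate}
Do the same for $A'$, and arrange that $g$ matches the tori. Kinds are preserved:
folding is injective on $\pi_1(Z^\pm)$, while its kernel on $\pi_1(dZ)$ is infinite
cyclic for the $I$-bundles in (3) and nonabelian in cases (2) and (4). Since
$A'\times I$ is aspherical, $g$ extends to a homotopy equivalence
$\bar g:A\times I\to A'\times I$.

We first extend $g$ over the walls separating the manifolds $Z\times I$. A wall over
an annulus is a solid torus whose meridian generates the folding kernel on its
boundary, so $g$ extends over it. For a wall $T\times I$ over a torus, $g(T^+)$ and
$g(T^-)$ fold to homotopic tori, so they are the two copies of a single torus $T'$.
The map $\bar g$ gives a homotopy in $A'$ between two diffeomorphisms $T\to T'$. This
homotopy deforms rel ends into $T'$, unless it crosses a twisted $I$-bundle bounded
by $T'$. In that case the two diffeomorphisms would have opposite degrees. But they
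are then the boundary values of the restrictions of $g$ to the two copies of a
twisted $I$-bundle in $A$, and so have equal degrees. Hence $g$ extends over all
walls by diffeomorphisms, and we may assume that $\bar g$ agrees with them.

We now have diffeomorphisms $g_Z:\partial(Z\times I)\to\partial(Z'\times I)$
preserving folding kernels. It remains to extend each one.

In case (1), $g_Z$ amounts to two diffeomorphisms $Z\to Z'$ and an isotopy between
their boundary values that extends to a homotopy. By \cite[Th.~7.1]{Wd}, it extends
to an isotopy.

In case (2), Mostow--Prasad rigidity lets us take $g|dZ$ to be an isometry. Following
$g|Z^+$ and $g^{-1}|Z'^+$ by folding gives mutually inverse homotopy equivalences that
do not increase length. They therefore take closed geodesics to closed geodesics. So
the image under $g$ of a closed geodesic in $Z^+$ never crosses $\partial A'$
transversely. The endpoint pairs of axes are dense among pairs of limit points.
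Consequently the convex hull of the limit set of $g_*\pi_1(Z^+)$ crosses no lift of
$\partial A'$; that is, $g(Z^+)$ lies in $Z'^+$ or $Z'^-$. The same holds for $Z^-$.
Thus $g|dZ$ commutes with the reflections, and is the restriction of a product
$k\times(\pm1)$. The maps $g_Z$ and $k\times(\pm1)$ can differ only by Dehn twists in
the walls $T\times I$. These twists are trivial, since both maps send a loop running
once through the wall and back through $dZ$ to the same element of $\pi_1(Z')$.

In case (3), $Z\times I$ is a disk bundle. The map $g_Z$ preserves the fiber subgroup
of the associated circle bundle, so it is isotopic to a linear bundle map, which
extends.

In case (4), the Seifert fibration of $dZ$ is unique, so we may take $g_Z$ to be fiber
preserving, on the walls as well. Let $O$ and $O'$ be the base orbifolds of $Z$ and
$Z'$. Cut $O$ along arcs $\alpha_j$ into disks with at most one cone point. The curves
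$\partial(\alpha_j\times I)$ go to disjoint curves in $\partial(O'\times I)$ that are
trivial in the orbifold group of $O'\times I$. By the equivariant Dehn Lemma \cite{MY},
they bound disjoint disks missing the singular set. As $O'\times I$ is irreducible,
these disks cut it into balls, each with at most one unknotted singular arc. Over the
disks lie solid tori, and $g_Z$ extends over them because it preserves folding kernels.
The remaining regions, on both sides, are copies of $S^1\times B^3$. Every
diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{LP}.
\end{proof}

For the next two lemmas, let $E_a$ be of open type with $G_a$ finitely generated. By
(I), $E_a$ is a block $A$ with an open collar attached, and likewise $E_a'$ for a block
$A'$. Choose the nonempty sets $A_i\cap E_a$ to be concentric copies of $A$. Then
$D_{a,i}$ is $G_a$ for small $i$ and $D_a=\pi_1(DA)$ thereafter. Denote by
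$D_a*_{\sigma}G$ the amalgam along a section $\sigma:G_a\to D_a$ of the folding map.

\begin{lemma}\label{doubles}
If $\varphi$ is induced by a homeomorphism $V\to V'$, there is a homomorphism
$\beta:D_a*_{\sigma_a}G\to D_a'*_{\sigma_a'}G'$ that covers $\varphi$ and carries
$D_a$ isomorphically onto $D_a'$.
\end{lemma}

\begin{proof}
Any compactum in $V$ can be moved, keeping $R_i$ fixed, into a handle extension of
some $R_k$. Deleting the handles does not change $\pi_1(X_k)$. So $\{\Lambda_i\}$
represents the fundamental group at infinity of $V$. After passing to subsequences,
the homeomorphism gives homomorphisms
\[
\cdots\to\Lambda_{i+1}'\to\Lambda_{i+1}\to\Lambda_i'\to\Lambda_i\to\cdots
\]
covering $\varphi^{\pm1}$, in which the composition of two consecutive arrows is a
bonding map up to conjugation. Take $i$ large, and let
$\theta:\Lambda_{i+1}\to\Lambda_i'$ be one of the arrows.

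By ($*$) and Proposition \ref{pieces}a), the preimage of $G_a'$ in $\Lambda_i'$ is the
free product of $D_a'$ with groups that map trivially to $G'$. This preimage contains
$\theta(D_a)$. The upper and lower copies of $G_a$ in $D_a$, and all their conjugates
in $D_a$, are indecomposable and inject into $G'$. So $\theta$ carries each of them
into a unique conjugate of $D_a'$. Any two of these subgroups are joined by a chain in
which consecutive terms share a boundary surface group. Hence the conjugate is always
the same, and it contains $\theta(D_a)$. Conjugating by an element that is trivial in
$G'$, we may assume $\theta(D_a)\leq D_a'$.

Do the same for the neighboring arrows. A conjugation carrying $D_a$ into itself is
conjugation by an element of $D_a$, by Proposition \ref{pieces}a) and the free product
description. Thus consecutive compositions restrict to inner automorphisms of $D_a$
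and $D_a'$, and $\theta|D_a$ is an isomorphism. To obtain $\beta$, restrict $\theta$ to
$D_a*_{\sigma_a}G$ and fold each $D_{c,i}'$ with $c\neq a$ onto $G_c'$.
\end{proof}

The homomorphism $\beta$ need not be an isomorphism, because the other pieces have
been discarded. The next lemma replaces it by one.

\begin{lemma}\label{straighten}
Let $\sigma,\sigma':G_a\to D_a$ be sections. Suppose there is a homomorphism
$\beta:D_a*_\sigma G\to D_a*_{\sigma'}G$ that is the identity on $D_a$ and covers the
identity of $G$. Then there is an isomorphism $\psi$ with the same two properties
which, on each $G_c$ with $c\neq a$, is conjugation by an element that is trivial in
$G$.
\end{lemma}

\begin{proof}
Let $G$ act through $\beta$ on the Bass--Serre tree of $D_a*_{\sigma'}G$. The vertex
$v$ fixed by $D_a$ has stabilizer $G_a$ in $G$. An edge at $v$ corresponds to a coset
$d\sigma'(G_a)$, where $d$ may be taken in the folding kernel. If $q\in G_a$ fixes this
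edge, then $\sigma(q)\in d\sigma'(G_a)d^{-1}$, and folding shows that
\[
\sigma(q)=d\,\sigma'(q)\,d^{-1}.
\]
Thus $G$ is the fundamental group of a graph of groups with a vertex group $G_a$, and
each edge $e_j$ leaving that vertex has an element $d_j$ of the folding kernel
conjugating $\sigma'$ to $\sigma$ on its edge group. None of these edges is a loop, as
the tree is bipartite. The two amalgams are obtained by replacing the vertex group
$G_a$ with $D_a$, and attaching the edge groups by $\sigma$ or by $\sigma'$. Define
$\psi$ on edge-path words by fixing all vertex groups and replacing $e_j$ with
$d_je_j$. This is an isomorphism, it fixes $D_a$, and it covers the identity. On the
stabilizer of any vertex outside the orbit of $v$, it is conjugation by an element that
is trivial in $G$.

By Proposition \ref{pieces}a), a nontrivial $G_c$ with $c\neq a$ acts on the tree with
trivial edge stabilizers. It is an increasing union of indecomposable groups, each of
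which fixes a unique vertex. So $G_c$ fixes a vertex, and this vertex is not in the
orbit of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Call a prime piece \emph{special} if it has open type and finitely generated group.
Number the special pieces $1,2,\dots$. If a piece of open type is not special, then none
of its indecomposable subgroups is maximal, so Lemma \ref{openpieces} applies to it.
Together with (II), Lemma \ref{trace} and the equality $s(M)=s(N)$, this lets us define
$F$ over all components of $E$ that are not special as a product $f\times\mathrm{id}$,
where $f$ induces $\varphi$.

For a special piece, Lemma \ref{doubles} and (II) give a basepoint preserving
diffeomorphism $DA\to DA'$ inducing $\beta|D_a$. By Proposition \ref{extension}, it
extends over $A\times I$. Since $E_a\times\R$ is $A\times I$ with an open collar
attached, it extends further to a diffeomorphism $E_a\times\R\to E_a'\times\R$
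respecting the $R_i$ and the upward rays. This completes the definition of $F$.

Identify $G$ with $G'$ by $\varphi$, and $D_{a,i}$ with $D_{a,i}'$ by $F_*$. The
amalgams $\Lambda_i$ and $\Lambda_i'$ now differ only in the sections used for special
pieces. Let $\Lambda_i^n$ be the amalgam formed using $\sigma_a'$ for the first $n$
special pieces and $\sigma_a$ for the rest. Let $\psi_n$ be the isomorphism given by
Lemmas \ref{doubles} and \ref{straighten} for the $n$th special piece.

If $D_{n,i}=D_n$, then $\psi_n$ extends to an isomorphism
$\Lambda_i^{n-1}\to\Lambda_i^n$: on $D_{c,i}$, use the conjugation by which $\psi_n$
acts on $G_c$. If $D_{n,i}=G_n$, the two amalgams coincide and we use the identity.
These maps commute with the bonding maps, because folding $D_n$ turns $\psi_n$ into the
identity and kills the conjugating elements. For each $i$, all but finitely many of them
are the identity. Their compositions are isomorphisms $\Psi_i:\Lambda_i\to\Lambda_i'$
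satisfying the hypotheses of Proposition \ref{main}, with $\Psi_0=\varphi$.
\end{proof}

\section{Closing comments}\label{closing}

Both invariants in Theorem \ref{classification} are needed. The manifolds $\R^3$ and
$S^2\times\R$ differ only in $s$, while the once-punctured lens spaces $L(5,1)$ and
$L(5,2)$ differ only in $\tau$.

Nor can rigidity be weakened to almost rigidity in that theorem. Let $A$ and $A'$ be
Seifert fibered over the disk, with exceptional fibers of types $(3,1),(5,1)$ and
$(3,1),(5,2)$ respectively. Both interiors have $s=0$ and torsion free group
$\langle x,y\mid x^3=y^5\rangle$. But the doubles have different Seifert invariants, so
by Lemma \ref{doubles} the products of the interiors with $\R$ are not homeomorphic.

Two cases of the question of Chernov and Nemirovski are not settled here. One is that of
nonorientable manifolds. The other is that of a prime piece with infinitely generated
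group in which all sufficiently large indecomposable subgroups split over $\Z$, such as
the product of a circle with a surface of infinite genus. Propositions \ref{pieces} and
\ref{main} and Theorem \ref{geometric} apply in this second case. What is missing is a
version of Proposition \ref{extension} and Lemma \ref{straighten} that is coherent over
an exhaustion of the piece.

\end{document}
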